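\documentclass[12pt]{iopart}

\begin{document}

\title[The Power Gap in Gravitational Waves from Core Collapse Supernovae]
      {The Power Gap in Gravitational Waves from Core Collapse Supernovae}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In many simulations, the strong gravitational wave signal of a core collapse supernova is cut by a narrow gap at 1.1--1.4 kHz. A zero of the proto-neutron star's quadrupole moment has been found numerically at this frequency. We prove that such a zero must exist, using linear theory in the Cowling approximation, for any equation of state and without axisymmetry. A star with a stably stratified layer has a frequency at which its quadrupole response vanishes for every accretion flow, provided its outer layers hold no more than half an acoustic wavelength. This frequency lies between two eigenfrequencies of the interior and below the maximum buoyancy frequency. Without a stable layer there is no such zero below the first pressure mode. With self-gravity included, we prove existence under conditions on two adjacent modes and give the frequency in closed form for a two-layer star. Emission from matter outside the star, which can fill the gap, is not estimated.
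\end{abstract}

\section{Introduction}

The next Galactic core collapse supernova may allow gravitational wave (GW) observatories to record the oscillations of a proto-neutron star (PNS). Yakunin \etal \cite{Yakunin10} computed waveforms through explosion for three axisymmetric models and, like Murphy \etal \cite{Murphy09}, attributed the strongest part of the signal to accretion funnels striking the PNS. Later simulations resolved this signal into a rising ridge and a broadband haze, both cut by a nearly stationary ``power gap'' \cite{Morozova18,Eggenberger21,Vartanyan23}. The gap has been associated with an avoided crossing of modes \cite{Morozova18}, with a numerically located zero of the PNS quadrupole moment \cite{Zha24}, and with destructive interference \cite{Andresen26}. Why it occurs so generally, and why it accompanies the avoided crossing, has remained unclear \cite{Rusakov26}. Here we derive the existence of the zero, and bounds on its frequency, from the fluid equations. A survey of the field is given by M\"uller \cite{Muller26}.

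\section{The Proto-Neutron Star Model}

We divide the flow into an interior, made up of the matter whose unperturbed radius is at most $R$, and an exterior. The exterior may be nonlinear and three-dimensional. The interior undergoes linear adiabatic motion about a static, spherical, hydrostatic background. This has density $\rho>0$, sound speed $c_s>0$, and gravitational acceleration $g=\Phi'$, all derived from smooth spherical fields. The potential $\Phi$ may include the relativistic monopole correction used in simulations \cite{Marek06}. We assume that
\[
\rho_*\equiv\nabla^2\Phi/4\pi G
\]
is non-negative and non-increasing, with $\rho_*(r)<\rho_*(0)$ for $r>0$. In Newtonian gravity $\rho_*=\rho$. No equation of state (EOS) is specified, and the squared buoyancy frequency $N^2=-g(\rho'/\rho+g/c_s^2)$ may have either sign. We use the Cowling approximation, $\delta\Phi=0$, until self-gravity is restored in Section 4.

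At frequency $\omega>0$, write the displacement as $\xi_rY_{2m}\hat{\bf r}+\xi_h r\nabla Y_{2m}$ and set $u=r^2\xi_r$. Let $P$ and $y=P-\rho g\xi_r$ be the Eulerian and Lagrangian pressure perturbations. The equations of motion are \cite{Unno89}
\begin{eqnarray}
\omega^2\rho\xi_r=P'+g\,\delta\rho, \qquad \omega^2\rho r\xi_h=P, \nonumber\\
r^2\delta\rho=-(\rho u)'+6P/\omega^2, \qquad \delta\rho+\xi_r\rho'=y/c_s^2. \label{basic}
\end{eqnarray}
With $D=r\,d/dr$, define
\[
x=\frac{g}{\omega^2r},\qquad s=-Dx=3x-\frac{4\pi G\rho_*}{\omega^2},\qquad
\tau=-\frac{4\pi G}{\omega^2}D\rho_* .
\]
Our assumption on $\rho_*$ gives, for $r>0$,
\begin{equation}
0<s\le3x,\qquad \tau\ge0,\qquad Ds=\tau-3s. \label{signs}
\end{equation}
Eliminating $\delta\rho$ and $\xi_h$ from (\ref{basic}), we obtain
\begin{equation}
u'=\frac{6x}{r}u+\frac{\beta}{\rho}y,\qquad
y'=\frac{\rho\omega^2b}{r^2}u-\frac{6x}{r}y, \label{system}
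\end{equation}
where
\[
\beta=\frac{6}{\omega^2}-\frac{r^2}{c_s^2},\qquad b=(1+3x)(1-2x)+s .
\]
Equivalently,
\begin{equation}
u'=\frac{g}{c_s^2}u+\frac{\beta}{\rho}P,\qquad
P'=\frac{\rho(\omega^2-N^2)}{r^2}u-\frac{g}{c_s^2}P. \label{euler}
\end{equation}
The exponents of $u$ at the center are $3$ and $-2$, so the regular solution is unique up to a factor. We normalize it by $u\simeq r^3$, which gives $y\simeq\rho\omega^2r^2(1-2x)/2$ near the center. It is real and analytic in $\omega$. No condition is imposed at $R$.

From (\ref{signs}),
\begin{equation}
Db=4s(3x-1)+\tau. \label{Db}
\end{equation}
At a zero of $b$ with $r>0$ we have $x>1/2$, and hence $Db>0$. Thus {\it $b$ has at most one zero $r_b$ in $(0,R]$. The zero is simple, and $b$ passes through it from negative to positive values.} If $x(0)>1/2$, then $b(0)<0$. If $x(0)\le1/2$, then $b>0$ throughout $(0,R]$.

To count nodes we use a phase angle, as in the usual classification of stellar modes \cite{Scuflaire74,Osaki75}. Fix a constant $k>0$ to match dimensions, and write
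\[
u=A\cos\chi,\qquad kry=A\sin\chi,\qquad A>0,
\]
with $\chi$ continuous and $|\chi(0)|<\pi/2$. The zeros of $P$ occur at $\chi=\chi_P$ modulo $\pi$, where $\chi_P=-\arctan(k\rho g/r)$ lies in $(-\pi/2,0)$. At the center $\chi>\chi_P$. We need three properties of $\chi$.

(a) {\it The angle increases with frequency.} Let a dot denote $\partial/\partial(\omega^2)$. Equation (\ref{system}) gives $(u\dot y-y\dot u)'=\rho r^2(\xi_r^2+6\xi_h^2)$, and so $\dot\chi>0$.

(b) {\it At multiples of $\pi$, $\chi'$ has the sign of $b$.} Indeed, $\chi'=k\rho\omega^2b/r$ there. If $x(0)>1/2$, then $\chi(0)<0$, so $\chi$ can reach $0$ or $\pi$ from below only where $b\ge0$. Since $b>0$ farther out, it cannot return once it has exceeded either value. If $x(0)\le1/2$, use
\begin{equation}
(Ey)'=E\rho\omega^2bu/r^2,\qquad E=\exp\int 6x\,dr/r. \label{E}
\end{equation}
This shows that $y>0$ near the center. Hence $\chi>0$ on $(0,R]$, and again $\chi$ cannot return after exceeding $\pi$.

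(c) {\it If $N^2>0$ somewhere, then $\chi(R)<-\pi$ at low frequency.} For small $\omega$ we have $b<0$ and $\beta>0$ on $[0,R]$, so $\chi$ crosses all multiples of $\pi/2$ downward. With $e=\exp\int g\,dr/c_s^2$, Equation (\ref{euler}) becomes
\[
\left[\frac{\rho e^2}{\beta}\left(\frac ue\right)'\right]'+\frac{\rho e^2(N^2-\omega^2)}{r^2}\,\frac ue=0 .
\]
Since $1/\beta\to0$ as $\omega\to0$, Sturm comparison gives arbitrarily many zeros of $u$ in the stable layer. This proves (c).

The $g_1$, $f$, and $p_1$ modes of the interior with a free surface have frequencies $\omega_g<\omega_f<\omega_p$, defined by $\chi(R)=-\pi$, $0$, and $\pi$. By (a) and (b),
\begin{equation}
\chi\le0 \ \mbox{on } [0,R] \mbox{ if } \omega\le\omega_f,\qquad
\chi\le\pi \ \mbox{on } [0,R] \mbox{ if } \omega\le\omega_p. \label{upper}
\end{equation}

\section{Gravitational Wave Extraction}

The five wave amplitudes are $A_{2m}=(16\sqrt3\,\pi G/5c^4)\,d^2I_m/dt^2$, where $I_m=\int\rho H\,dV$ and $H=r^2Y_{2m}^*$. Because $H$ is harmonic, the Euler equations give the stress form of the quadrupole formula \cite{Finn90},
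\begin{equation}
\frac{d^2I_m}{dt^2}=\int\rho\left(v^iv^j\partial_i\partial_jH-\nabla\Phi\cdot\nabla H\right)dV. \label{stress}
\end{equation}
For the regular solution, define
\[
Q(r)=\int_0^r\delta\rho\,r^4dr+\rho\xi_rr^4,\qquad
S(r)=2\int_0^r\delta\rho\,g r^3dr+2\rho\xi_rgr^3 .
\]
The last term in each accounts for the displaced boundary. Thus $Q(R)$ is the quadrupole moment of the interior, and $-S(R)$ is its contribution to (\ref{stress}) at linear order. From (\ref{basic}) and (\ref{system}),
\begin{eqnarray}
Q'=2r\rho u+6r^2P/\omega^2=2r\rho(1+3x)u+6r^2y/\omega^2, \label{Qprime}\\
S=\omega^2Q-2r^3y. \label{SQ}
\end{eqnarray}
To check (\ref{SQ}), note that both sides vanish at the center and have derivative $2\rho\omega^2r(2x+6x^2-s)u+12xr^2y$.

Whatever the exterior does, each quadrupolar Fourier component of the interior motion is a multiple $C_m(\omega)$ of the regular solution. The Fourier transform of (\ref{stress}) is therefore
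\begin{equation}
-C_m(\omega)\,S(R,\omega)+X_m(\omega), \label{factor}
\end{equation}
where $X_m$ is the contribution of the exterior. Alternatively, it equals $-\omega^2C_mQ(R,\omega)$ plus the transformed second derivative of the exterior quadrupole moment. The two divisions differ by the contact force at $R$, and we treat both. A factorization of this kind was used in \cite{Zha24}.

The factor $|C_m|$ is the amplitude of $(u,kry)$ in the actual motion at $R$, divided by $A(R,\omega)>0$. It is bounded if that motion has a bounded spectrum. At a zero $\omega_0$ of $S(R,\omega)$, the interior's GW energy spectrum then vanishes at least as fast as $(\omega-\omega_0)^2$. This holds for all $m$ at once, and hence for both polarizations and all viewing angles.

The sign of $Q$ is hard to read from its definition, because the core and the outer layers can contribute with opposite signs. Our results rest on the following identity. Wherever $b\ne0$, set
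\[
\kappa=\frac{1+3x}{b},\qquad \hat Q=Q-\frac{2r^3\kappa}{\omega^2}\,y .
\]
Then
\begin{equation}
\hat Q'=Ky,\qquad K=\frac{2r^2}{\omega^2b^2}\left[6s^2+(1+3x)(2s+\tau)\right]>0. \label{key}
\end{equation}
To derive it, differentiate $\hat Q$ using (\ref{system}) and (\ref{Qprime}). The terms in $u$ cancel, leaving
\[
\hat Q'=\frac{2r^2y}{\omega^2}\left[3-3\kappa(1-2x)-D\kappa\right].
\]
Here $3-3\kappa(1-2x)=3s/b$ and $-D\kappa=3s/b+(1+3x)Db/b^2$. By (\ref{Db}), the bracket multiplied by $b^2$ is
\[
6sb+(1+3x)\left[4s(3x-1)+\tau\right]=6s^2+(1+3x)(2s+\tau),
\]
which proves (\ref{key}). The kernel $K$ depends only on the frequency and the gravitational field. The sound speed and the buoyancy have dropped out.

The physical moments are recovered from
\begin{equation}
Q=\hat Q+\frac{2r^3\kappa}{\omega^2}y,\qquad S=\omega^2\hat Q+2r^3(\kappa-1)y. \label{recover}
\end{equation}
Where $b>0$, we have $\kappa>0$ and
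\begin{equation}
\kappa-1=\frac{2x+6x^2-s}{b}\ge\frac{x(6x-1)}{b}. \label{kappa}
\end{equation}
The last expression is non-negative if $\omega^2\le6g/r$.

\section{Gravitational Wave Spectra}

Suppose that $N^2>0$ somewhere, and let $N_{\rm max}^2$ be its maximum. Define $\omega_-$ as the highest frequency at which $\chi$ reaches $-\pi$ somewhere in $[0,R]$. Define $\omega_+$ as the highest frequency at which $\chi$ reaches $\chi_P$. By (a), $\omega_-$ is the largest $g_1$ frequency obtainable by cutting the star at some radius and leaving the surface free. Similarly, $\omega_+$ is the largest buoyancy eigenfrequency obtainable with $P=0$ at the cut.

Properties (b) and (c) and continuity show that both frequencies exist, and that $x(0)>1/2$ at both. They satisfy $\omega_-<\omega_+$ because $-\pi<\chi_P$. At $\omega_-$ we have $\chi\ge-\pi$, and at $\omega_+$ we have $\chi\ge\chi_P$, in each case with equality at some $r>0$.

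We make one further assumption,
\begin{equation}
\omega_-\le\omega_f,\qquad \omega_+\le\omega_p. \label{H}
\end{equation}
It limits the acoustic size of the outer layers, as explained below. From here on $Q$ and $S$ without a radial argument are evaluated at $R$. Statements about $S$ at frequency $\omega$ also require $\omega^2\le6g(R)/R$, while statements about $Q$ do not. Our result has four parts.

1) {\bf A gap exists.} Both $Q$ and $S$ are negative at $\omega_-$ and positive at $\omega_+$. Each therefore changes sign at a frequency $\omega_0$ with
\begin{equation}
\omega_-<\omega_0<\omega_+\le N_{\rm max}. \label{bracket}
\end{equation}

2) {\bf Buoyancy is necessary.} Neither $Q$ nor $S$ vanishes for $\omega_+\le\omega\le\omega_p$. If $N^2\le0$ everywhere, neither vanishes for $0<\omega\le\omega_p$.

3) {\bf The core sets the bounds.} The frequency $\omega_-$ does not depend on the structure outside $r_b(\omega_-)$. Let $\omega_+(a)$ be the value of $\omega_+$ for the core $r\le a$ alone. If $N^2\le\omega_+(a)^2$ outside that core, then $\omega_+=\omega_+(a)$.

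4) {\bf The ridge must change branch.} We always have $\omega_g\le\omega_-<\omega_0$, so the $g_1$ mode cannot rise through the gap. If $\omega_f\ge\omega_+$, then $\omega_g<\omega_0<\omega_f$.

We begin with the sign at $\omega_-$. By (\ref{upper}) and (\ref{H}), $-\pi\le\chi\le0$, so $y\le0$ throughout the star. Also $b(0)<0$, so $\hat Q(0)=0$. Consider a point where $\chi=-\pi$. If it is inside the star, it is a minimum of $\chi$, so $y=y'=0$ there. By (\ref{system}), the point is $r_b$. If it is at $R$, then $\chi'(R)\le0$, and so $b(R)\le0$. In that case $b<0$ on $[0,R)$, and $b(R)=0$ again implies $y=y'=0$.

In every case, therefore, a zero of $b$ in $(0,R]$ coincides with a double zero of $y$. Since the zero of $b$ is simple, $\kappa y$ is continuous and $Ky$ is bounded. We may integrate (\ref{key}) over the whole star:
\[
\hat Q(R)=\int_0^RKy\,dr<0 .
\]
Either $\kappa y=y=0$ at $R$, or $b(R)>0$ and $y(R)\le0$. Equations (\ref{recover}) and (\ref{kappa}) then give $Q<0$ and $S<0$.

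Next let $\omega_+\le\omega\le\omega_p$, so that $\chi_P\le\chi\le\pi$. Suppose first that $x(0)>1/2$. Let $r_1$ be the first positive zero of $y$, or $R$ if there is none. On $(0,r_1)$ we have $\chi_P\le\chi<0$, and hence $u>0$ and $P\ge0$. The first form of (\ref{Qprime}) gives $Q(r_1)>0$. If $r_1=R$, then $y(R)\le0$, and (\ref{SQ}) gives $S>0$ as well.

If $r_1<R$, then $b(r_1)\ge0$ by (b). Equality would give $y'=0$ and $y''=\rho\omega^2b'u/r^2>0$ at $r_1$, which contradicts $y<0$ just inside. Thus $b>0$ on $[r_1,R]$. On that interval $0\le\chi\le\pi$, so $y\ge0$, and (\ref{key}) yields
\[
\hat Q(R)=Q(r_1)+\int_{r_1}^RKy\,dr>0 .
\]
Equations (\ref{recover}) and (\ref{kappa}) now give $Q>0$ and $S>0$.

If $x(0)\le1/2$, the same argument applies with $r_1=0$, because $b>0$ and $0<\chi\le\pi$ on $(0,R]$. We need only check that $\hat Q\to0$ at the center when $b(0)=0$. In that case $b$ increases near the center by (\ref{Db}), so (\ref{E}) gives $y=O(r^2b)$, which suffices.

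At the first point where $\chi$ reaches $\chi_P$, we have $u>0$, $P=0$, and $P'\le0$. Equation (\ref{euler}) then requires $N^2\ge\omega^2$ at that point. This proves $\omega_+\le N_{\rm max}$ and completes 1). If $N^2\le0$ everywhere, there is no such point at any frequency, and the positivity argument applies for all $\omega\le\omega_p$. This completes 2).

The same observation proves the second statement of 3). For $\omega>\omega_+(a)$, the first contact with $\chi_P$ can occur neither inside the core nor outside it. For the first statement, note that at $\omega_-$ the angle cannot cross $-\pi$ downward outside $r_b$, whatever admissible layers are placed there. By (a), it cannot reach $-\pi$ at any higher frequency. Finally, 4) follows from the definition of $\omega_-$ and (\ref{bracket}).

By (b), assumption (\ref{H}) can fail only if, at $\omega_-$ or $\omega_+$, two zeros of $y$ fit within $[r_b,R)$. This is the sense in which the outer layers must hold no more than half an acoustic wavelength. The assumption holds automatically if $\omega_f\ge\omega_+$. It also holds if $6c_s^2/r^2\ge\omega_+^2$ wherever $b(r,\omega_+)\ge0$. In that case both off-diagonal coefficients in (\ref{system}) are non-negative outside $r_b$, and $y$ cannot vanish there twice.

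Rough numbers indicate the scales involved. Since $x(r_b)>1/2$, the mean of $\rho_*$ inside $r_b$ exceeds $3\omega^2/8\pi G$, which is $1.1\times10^{14}\ {\rm g/cm^3}$ at 1.25 kHz. This places $r_b$ near 15 km. For $c_s=4\times10^9$ cm/s, half a wavelength is 16 km. The additional condition for $S$ allows $R$ up to about 28 km for $1.8\,M_\odot$ and 1.3 kHz. These estimates make the assumptions plausible for $R$ near the PNS surface, but do not verify them for a particular model.

We now {\bf restore self-gravity}, neglecting only the tidal field of the exterior. The momentum equation becomes
\[
\omega^2\rho\,\vec\xi=\nabla\delta p+g\,\delta\rho\,\hat{\bf r}+\rho\nabla\delta\Phi .
\]
Let $d\mu=\delta\rho\,r^4dr+\rho\xi_rR^4\delta(r-R)\,dr$, so that $Q=\int d\mu$. Take the scalar product of the momentum equation with $\nabla H$ and integrate over the interior. The pressure and weight terms give $2R^3y(R)+\int(2g/r)\,d\mu$.

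By the symmetry of the Newtonian kernel, the last term is the interaction of the actual mass perturbation with the one produced by the displacement $\nabla H$. The latter has radial profile $-2r\rho'+2R\rho\,\delta(r-R)$. An integration by parts shows that its potential has profile $-8\pi Gr^{-3}\int_0^r\rho q^4dq$. Hence
\begin{eqnarray}
\omega^2Q-2R^3y(R)=\int\omega_K^2(r)\,d\mu, \label{kelvin}\\
\omega_K^2(r)=\frac{2g}{r}-\frac{8\pi G}{r^5}\int_0^r\rho(q)\,q^4dq. \nonumber
\end{eqnarray}
In Newtonian gravity,
\[
\omega_K^2(r)=8\pi G\int_0^1\rho(rq)\,q^2(1-q^2)\,dq ,
\]
which decreases strictly outward. For uniform density it would equal Kelvin's value, $16\pi G\rho/15$. With a corrected potential, we assume that $\omega_K^2$ still decreases strictly.

Let $\omega_1<\omega_2$ be consecutive simple eigenfrequencies with a free surface, and choose the signs of both modes so that $\xi_r(R)>0$. Suppose the modes have the elementary $g_1$ and $f$ patterns. That is, the upper mode has $\delta\rho\ge0$ everywhere, and the lower mode has $\delta\rho\le0$ for $r<r_0$ and $\delta\rho\ge0$ for $r>r_0$, where $r_0<R$. Suppose also that $\omega_1^2<\omega_K^2(r_0)$. Then {\it the response to a surface pressure has a zero between $\omega_1$ and $\omega_2$.}

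To prove this, note first that the upper mode has $Q_2>0$. For the lower mode, (\ref{kelvin}) with $y(R)=0$ gives
\[
\left[\omega_K^2(r_0)-\omega_1^2\right]Q_1=\int\left[\omega_K^2(r_0)-\omega_K^2(r)\right]d\mu>0,
\]
because the two factors in the integral change sign together. Thus $Q_1>0$, despite the node.

The oscillation problem is self-adjoint \cite{Chandra64}. Normalize the modes by $\int\rho|\vec\xi_n|^2dV=1$, and apply a real surface pressure $y(R)$ together with a real body force $\vec F$. Green's identity gives the pole of the response at $\omega_n$ as
\[
Q\simeq\frac{Q_nW_n}{\omega_n^2-\omega^2},\qquad
W_n=\int\vec F\cdot\vec\xi_n^{\,*}\,dV-R^2y(R)\,\xi_{r,n}(R).
\]
For a pure surface pressure, $W_1$ and $W_2$ have the same sign. Then $Q$ diverges with opposite signs just above $\omega_1$ and just below $\omega_2$. It is real and continuous in between, so it has a zero. The same is true of $\omega^2Q+d(\omega)$ for any real continuous $d$, and in particular of $S=\omega^2Q-2R^3y(R)$. The proof also covers any fixed pattern of interior forcing with $W_1W_2>0$, although the position of the zero then depends on the pattern.

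One self-gravitating model can be solved with no assumptions about its modes. Take an incompressible Newtonian core of density $\rho_1$ and radius $a$, inside a mantle of density $\rho_2<\rho_1$. Write $\Delta=\rho_1-\rho_2$ and $\eta=(a/R)^5$, and let $z_a$ and $z_R$ be the values of $\xi_r/r$ at $a$ and $R$. The displacement potential $\psi$ is $z_ar^2/2$ in the core and a combination of $r^2$ and $r^{-3}$ in the mantle. On the mantle side of the interface,
\[
\frac{\psi}{a^2}=\frac{z_a}{2}+\frac{5(z_R-z_a)}{6(1-\eta)},\qquad
\frac{\delta\Phi}{a^2}=-\frac{4\pi G}{5}(\Delta\,z_a+\rho_2z_R).
\]
Continuity of $y=\rho(\omega^2\psi-\delta\Phi-g\xi_r)$ at $a$ requires
\[
\omega^2\left[\frac{\Delta\,z_a}{2}+\frac{5\rho_2(z_a-z_R)}{6(1-\eta)}\right]
=4\pi G\Delta\left[\frac{\rho_1z_a}{3}-\frac{\Delta\,z_a+\rho_2z_R}{5}\right].
\]
The moment $Q=R^5(\Delta\,\eta z_a+\rho_2z_R)$ therefore vanishes at exactly one frequency,
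\begin{equation}
\omega_0^2=\frac{8\pi G}{5}\,\Delta\,(1-\eta)\,
\frac{2\rho_1+3\rho_2+3\eta\Delta}{3\rho_1+2\rho_2+2\eta\Delta}. \label{twolayer}
\end{equation}
The last fraction increases with $\eta$. Thus, at fixed densities, contracting the mantle from infinity to $R=2a$ lowers $\omega_0$ by less than 1.6\%. In this model the gap stays almost fixed as the star shrinks.

Our results are closest to those of Zha \etal \cite{Zha24}, to whom the identification of the gap with a vanishing quadrupole is due. They integrated the perturbation equations, including self-gravity, for five models. Their quadrupole integral, which omits our boundary term, has a zero about 30 Hz from the simulated gap after 0.4 s. They suspected that the layer where $N^2=\omega^2$ in the core is responsible. They also found that the ridge switches to the $f$ mode as it passes the gap. Parts 1), 2), and 4) establish the existence of the zero, the necessity of such a layer, and the change of branch for a general class of stars in the Cowling approximation. They found a second zero at 600--750 Hz, and our results do not exclude zeros below $\omega_-$.

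Andresen \etal \cite{Andresen26} analyzed 60 simulations and found that the gap frequency correlates with properties of the inner core. They argued that an avoided crossing alone cannot make a true gap, and showed that interference between a narrow mode and a broadband signal can. Our sign results show that the fluid equations enforce a complete cancellation, and 3) gives a reason for the correlation. They also connect the gap to the avoided crossing \cite{Morozova18,Rusakov26}: one frequency, $\omega_-$, bounds the $g_1$ branch from above and both the $f$ branch and the gap from below. Some of the models in \cite{Andresen26} show no gap. A large $X_m$, forcing inside the PNS, or a failure of (\ref{H}) could each account for this, and we do not decide among them.

Several of our tools are classical. A coefficient like $b$ appears in earlier reductions of the oscillation equations \cite{Gough93}, and $\nabla H$ has long served as a test displacement \cite{Chandra64,Reisenegger94}. That poles with residues of equal sign enclose an antiresonance is standard in vibration theory \cite{Ewins00}. To our knowledge, the positive kernel (\ref{key}), the bounds (\ref{bracket}), and the sign argument based on (\ref{kelvin}) are new.

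\section{Summary and Conclusions}

We have derived a property of the strong GW signal that requires neither axisymmetry, nor a particular EOS, nor a model of the accretion funnels. In the Cowling approximation and under (\ref{H}), 1) a stable layer guarantees a {\bf zero} of the interior's quadrupole response, 2) such a zero below the first pressure mode requires {\bf buoyancy}, 3) its bounds are fixed by the {\bf core} unless the outer layers are more strongly stratified, and 4) a ridge that follows the $g_1$ mode must {\bf change branch} to pass it. If an observed gap is this zero, its angular frequency is an EOS-independent lower bound on the maximum buoyancy frequency in the PNS.

These conclusions can be tested with existing simulation data. The frequencies $\omega_\pm$ and assumption (\ref{H}) can be evaluated from angle-averaged profiles. Across the gap, the phase of the interior's signal relative to the quadrupolar motion at the center should jump by $\pi$, at the same frequency for every $m$.

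The analysis has limits. We have not evaluated it on simulated profiles, and we have not proved that the zero in (\ref{bracket}) is unique. With self-gravity, the general existence result depends on the stated properties of two modes. We do not predict the depth of the gap, which depends on the exterior term $X_m$, on convection inside the PNS, and on damping and the evolution of the background. Rotation and full general relativity are omitted. The most useful next step would be a counterpart of the positive kernel (\ref{key}) that includes the perturbed gravitational field.

\section*{References}
\begin{thebibliography}{99}
\bibitem{Yakunin10} Yakunin K N \etal 2010 {\it Class. Quantum Grav.} {\bf 27} 194005 (arXiv:1005.0779)
\bibitem{Murphy09} Murphy J W, Ott C D and Burrows A 2009 {\it Astrophys. J.} {\bf 707} 1173
\bibitem{Morozova18} Morozova V, Radice D, Burrows A and Vartanyan D 2018 {\it Astrophys. J.} {\bf 861} 10
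\bibitem{Eggenberger21} Eggenberger Andersen O \etal 2021 {\it Astrophys. J.} {\bf 923} 201
\bibitem{Vartanyan23} Vartanyan D, Burrows A, Wang T, Coleman M S B and White C J 2023 {\it Phys. Rev.} D {\bf 107} 103015
\bibitem{Zha24} Zha S, Eggenberger Andersen O and O'Connor E P 2024 arXiv:2403.02067
\bibitem{Andresen26} Andresen H, Li X, Betranhandy A, O'Connor E P, Zha S and Couch S M 2026 arXiv:2603.26408
\bibitem{Rusakov26} Rusakov A, Burrows A, Wang T and Vartanyan D 2026 arXiv:2602.09025
\bibitem{Muller26} M\"uller B 2026 arXiv:2603.24243
\bibitem{Marek06} Marek A, Dimmelmeier H, Janka H-Th, M\"uller E and Buras R 2006 {\it Astron. Astrophys.} {\bf 445} 273
\bibitem{Unno89} Unno W, Osaki Y, Ando H, Saio H and Shibahashi H 1989 {\it Nonradial Oscillations of Stars} 2nd edn (Tokyo: University of Tokyo Press)
\bibitem{Scuflaire74} Scuflaire R 1974 {\it Astron. Astrophys.} {\bf 36} 107
\bibitem{Osaki75} Osaki Y 1975 {\it Publ. Astron. Soc. Japan} {\bf 27} 237
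\bibitem{Finn90} Finn L S and Evans C R 1990 {\it Astrophys. J.} {\bf 351} 588
\bibitem{Chandra64} Chandrasekhar S 1964 {\it Astrophys. J.} {\bf 139} 664
\bibitem{Gough93} Gough D O 1993 {\it Astrophysical Fluid Dynamics (Les Houches 1987)} ed J-P Zahn and J Zinn-Justin (Amsterdam: Elsevier) p 399
\bibitem{Reisenegger94} Reisenegger A 1994 {\it Astrophys. J.} {\bf 432} 296
\bibitem{Ewins00} Ewins D J 2000 {\it Modal Testing: Theory, Practice and Application} 2nd edn (Baldock: Research Studies Press)
\end{thebibliography}

\end{document}
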